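\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\stab}{\stackrel{d_{st}}{\longrightarrow}}
\newcommand{\Q}{\widehat Q}
\newcommand{\one}{\boldsymbol 1}
\numberwithin{equation}{section}

\title{Efficiency bounds for highs and lows of It\^o semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Brownian motion, observing highs and lows reduces the variance of volatility estimates by a factor of five to eight. We determine how much of this gain remains for general It\^o semimartingales. We consider all estimators of the quadratic variation based on the open, high, low and close of $n$ consecutive intervals. If the volatility is merely c\`adl\`ag and the jumps have finite variation, the best constant in the asymptotic variance is a number $\Lambda_*<0.348$, which we identify by a variational formula. As soon as jumps of infinite variation are admitted, the best constant is $2$, that of the realised variance, and the gain disappears entirely. We also prove a stable central limit theorem for general path-dependent functionals of discontinuous It\^o semimartingales, which Duembgen and Podolskij left open. Their conjecture on realised ranges holds for powers above three and fails for the square.
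\end{abstract}

\section{Introduction}

Estimating the quadratic variation of a price process is a central problem of high-frequency statistics. The standard model is an It\^o semimartingale
\begin{equation}\label{ito}
X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s+\delta\one_{\{|\delta|\le1\}}\star(\mathfrak p-\mathfrak q)_t+\delta\one_{\{|\delta|>1\}}\star\mathfrak p_t ,
\end{equation}
driven by a Brownian motion $W$ and a Poisson measure $\mathfrak p$ with compensator $\mathfrak q=dt\otimes\lambda(dz)$. The target is $[X]_1=\int_0^1\sigma_s^2ds+\sum_{s\le1}(\Delta X_s)^2$. The realised variance $\sum_{i\le n}(X_{i/n}-X_{(i-1)/n})^2$ obeys a central limit theorem with no smoothness of $\sigma$ and no restriction on the activity of the jumps (see \cite{J08} and \cite[Theorem 5.4.2]{JP}). Its error, multiplied by $\sqrt n$, converges stably to
\begin{equation}\label{limit}
\sqrt\Lambda\int_0^1\sigma_s^2\,dW'_s+U
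\end{equation}
with $\Lambda=2$. Here $W'$ is an independent Brownian motion and $U$ is caused by the jumps.

Financial data usually include the highest and lowest price in each interval. Together with the open and the close they form a \emph{candlestick}. For a scaled Brownian motion the squared range gives $\Lambda\approx0.407$ \cite{Pa}, the Garman--Klass estimator gives $0.27$ \cite{GK}, and the Cram\'er--Rao bound is about $0.236$ \cite{Me}. Christensen and Podolskij \cite{CP07,CP12} carried the range over to stochastic volatility models. Further candlestick estimators appear in \cite{Kl,LNNY}, and optimal spot volatility estimators in \cite{BLL}. Duembgen and Podolskij \cite{DP} developed a limit theory for general functionals of the path over short windows. As in \cite{CP07}, their central limit theorem for continuous $X$ requires $\sigma$ to be an It\^o semimartingale. With jumps they treated only ranges and finite activity. They regarded a general theorem as out of reach, and conjectured that their result on ranges extends to infinite activity.

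This leaves a basic question open. How much better than the realised variance can one do with highs and lows, in the generality in which the realised variance works? The known efficiency bounds and minimax rates for integrated quantities \cite{CDG,JR,RSW} concern increments only.

The aim of this paper is to answer that question. Let $H$ and $L$ be the running maximum and minimum of $W$, and put
\begin{equation}\label{Lambda}
\Lambda(f)=\E\int_0^1\big(2W_t-f(H_t)+f(-L_t)\big)^2dt,\qquad \Lambda_*=\inf_f\Lambda(f),
\end{equation}
where $f$ runs over the bounded Lipschitz functions on $[0,\infty)$. Our main result states that, over all estimators based on candlesticks,
\[
\inf\Lambda=\begin{cases}\Lambda_*&\text{if jumps are absent or have finite variation,}\\ 2&\text{if jumps of some activity $r>1$ are allowed.}\end{cases}
\]
The number $\Lambda_*$ is smaller than $0.348$ and strictly larger than the parametric bound. So one can beat the realised range without any smoothness of the volatility. Beyond finite variation, however, nothing improves on the constant of the realised variance. The lower bounds need no regularity or uniformity of the estimator: each is exhibited by a single process that does not depend on $n$.

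The explanation lies in the martingales of Az\'ema and Yor \cite{AY}. They are functions of the candlestick and also stochastic integrals, so they can serve as control variates for any volatility. We show that there are no other such control variates, and that small jumps across the running extremes destroy all of them except the increment itself. For the upper bound we first prove the general limit theorem with jumps asked for in \cite{DP}.

Section 2 contains the limit theorems and Section 3 the efficiency bounds. In Section 4 we discuss the constant $\Lambda_*$, ranges and local averages. All remaining proofs are in Section 5.

\section{Limit Theorems for It\^o Semimartingales with Jumps}

Let $\mathbb D$ be the space of c\`adl\`ag functions on $[0,1]$, with the supremum norm $\|\cdot\|$ and the coordinate $\sigma$-field. We write $I_i^n=((i-1)/n,i/n]$ and
\[
d_i^nX=\{X_{(i-1+s)/n}-X_{(i-1)/n}\}_{s\in[0,1]},\qquad \beta_i^n=\sqrt n\,d_i^nW,\qquad e_\kappa=\one_{[\kappa,1]}.
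\]
The position of a time $t$ within its interval is $\kappa_n(t)=nt-\lceil nt\rceil+1$. Stable convergence in law is denoted by $\stab$.

For $r\in[0,2]$ let $\mathcal S_r$ be the class of processes \eqref{ito}, on any filtered space $(\Omega,\mathcal F,(\mathcal F_t),\P)$, that satisfy the usual assumptions of \cite{JP}. That is, $b$ is locally bounded, $\sigma$ is c\`adl\`ag, and there are stopping times $\tau_k\uparrow\infty$ and functions $\gamma_k$ with
\[
|\delta(\omega,t,z)|\wedge1\le\gamma_k(z)\quad\text{for }t\le\tau_k,\qquad \int\gamma_k^r\,d\lambda<\infty\qquad(0^0=0).
\]
These classes increase with $r$. The jumps have finite activity in $\mathcal S_0$ and finite variation in $\mathcal S_1$. The limit \eqref{limit} for the realised variance holds on $\mathcal S_2$.

Let $(T_j)$ exhaust the jump times of $X$ in $[0,1]$. On an extension of the space take Brownian motions $W',\widetilde W^j$ and uniform variables $\kappa_j$ on $[0,1]$, independent of each other and of $\mathcal F$. Set
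\[
w_j(s)=\sigma_{T_j-}\widetilde W^j_{s\wedge\kappa_j}+\sigma_{T_j}\big(\widetilde W^j_s-\widetilde W^j_{s\wedge\kappa_j}\big),\qquad s\in[0,1].
\]

\subsection{General Path-Dependent Functionals}

\begin{theorem}[Central Limit Theorem]\label{T1}
Let $p\in\{2,3\}$ and $X\in\mathcal S_{p-1}$. Put $Y=X-\sum_{s\le\cdot}\Delta X_s$ if $p=2$, and $Y=\int\sigma\,dW$ if $p=3$. Let $g:\mathbb D\to\R$ be measurable with $g(0)=0$, and assume that
\begin{enumerate}
\item[(i)] on each bounded set, $|g(x)-g(y)|\le K\|x-y\|(\|x\|+\|y\|)^{p-1}$ for some $K$;
\item[(ii)] for $a\neq0$, $\kappa\in(0,1)$ and continuous $w$ with $w(0)=0$, the following limit exists:
\[
g'(a,\kappa;w)=\lim_{u\downarrow0,\ (a',\kappa')\to(a,\kappa)}\frac{g(a'e_{\kappa'}+uw)-g(a'e_{\kappa'})}{u}.
\]
\end{enumerate}
Then
\begin{equation}\label{clt}
\sqrt n\Big(\sum_{i=1}^ng(d_i^nX)-\sum_{i=1}^ng(d_i^nY)-\sum_jg\big(\Delta X_{T_j}e_{\kappa_n(T_j)}\big)\Big)\stab\sum_jg'(\Delta X_{T_j},\kappa_j;w_j).
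\end{equation}
If $\psi$ is an even functional with $\E\psi(W)=0$ and $\E\psi(W)^2<\infty$, this holds jointly with
\begin{equation}\label{Upsi}
U_n(\psi):=\frac1{\sqrt n}\sum_{i=1}^n\sigma^2_{(i-1)/n}\psi(\beta_i^n)\stab\sqrt{\E\psi(W)^2}\int_0^1\sigma_s^2\,dW'_s .
\end{equation}
\end{theorem}

\begin{remark}
The second sum in \eqref{clt} is a functional of a continuous process, which is the case studied in \cite{DP}. Differentiability is needed only at step functions, and $g'$ may be nonlinear in $w$, as it is for the range.
\end{remark}

\subsection{An Estimator Based on Highs and Lows}

For $x\in\mathbb D$ let $S_t(x)=(x(t),\sup_{[0,t]}x,\inf_{[0,t]}x)$. The $i$th candlestick is
\[
S_i^n(X)=(C_i^n,H_i^n,L_i^n)=S_1(d_i^nX),
\]
and the data are $\mathbf S_n(X)=(S_i^n(X))_{i\le n}$. For a function $f$ with primitive $F(h)=\int_0^hf$ define
\begin{equation}\label{Mf}
M_f(c,h,l)=F(h)-f(h)(h-c)+F(-l)-f(-l)(c-l).
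\end{equation}
Put $f_v(h)=vf(h/v)$ for $v>0$ and $f_0=0$. With $k_n=\lceil\sqrt n\rceil$, we estimate the local scale by $v_i=\sqrt{\pi/2}\,k_n^{-1}\sum_{j=i-k_n}^{i-1}|C_j^n|$ for $i>k_n$, and set $v_i=0$ otherwise. Our estimator is
\[
\Q_n(f)=\sum_{i=1}^n\Big((C_i^n)^2-M_{f_{v_i}}(C_i^n,H_i^n,L_i^n)\,\one_{\{H_i^n-L_i^n\le n^{-1/4}\}}\Big).
\]
The truncation, in the manner of \cite{Ma}, acts only on the correction term.

\begin{theorem}\label{T2}
Let $f$ be bounded and Lipschitz. For every $X\in\mathcal S_1$,
\[
\sqrt n\big(\Q_n(f)-[X]_1\big)\stab\sqrt{\Lambda(f)}\int_0^1\sigma_s^2\,dW'_s+2\sum_j\Delta X_{T_j}w_j(1).
\]
\end{theorem}

\begin{remark}
The volatility may vanish, be arbitrarily rough, and depend on $W$ in any adapted way. The limit is that of the realised variance with $2$ replaced by $\Lambda(f)$. The usual confidence intervals therefore apply after changing this one constant.
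\end{remark}

\section{Efficiency Bounds}

An \emph{estimator} $\Q_n$ is any Borel function of $\mathbf S_n(X)$. We say that a sequence $(\Q_n)$ \emph{has constant $\Lambda$} on a class of processes if, for each $X$ in the class, $\sqrt n(\Q_n-[X]_1)$ converges in law to a variable of the form \eqref{limit}. The jump term $U$ may depend on the estimator. We only ask that
\[
\E U^2\le K\,\E\Big[\sup_{s\le1}\sigma_s^2\sum_{s\le1}(\Delta X_s)^2\Big]
\]
with $K$ independent of $X$. The realised variance and $\Q_n(f)$ satisfy this with $K=4$.

\begin{theorem}[Efficiency Bound]\label{T3}
The infimum of the constants of all sequences of estimators on $\mathcal S_r$ equals
\[
\Lambda_*\quad\text{for }0\le r\le1,\qquad\qquad 2\quad\text{for }1<r\le2 .
\]
On the continuous processes in $\mathcal S_0$ it also equals $\Lambda_*$.
\end{theorem}

The lower bounds follow from a statement that assumes nothing about the estimator. Let $N$ be a standard normal variable.

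\begin{theorem}\label{T4}
Let $(\Q_n)$ be any sequence of estimators, and let $z,\eta>0$. There is a martingale $X$, not depending on $n$, such that
\begin{equation}\label{lower}
\limsup_{n\to\infty}\P\big(\sqrt n\,|\Q_n-[X]_1|>z\big)\ge\P\big(\sqrt{\Lambda_0}\,|N|>z\big)-\eta
\end{equation}
in each of the following two cases.
\begin{enumerate}
\item[(i)] $\Lambda_0=\Lambda_*$ and $X=\int\sigma\,dW$, where $\sigma$ is c\`adl\`ag, $1\le\sigma\le1+\eta$, and $\sigma$ has finite $q$-variation for every $q>2$.
\item[(ii)] $\Lambda_0=2$ and $X=W+Z$, where $Z$ is a purely discontinuous martingale, $\E[Z]_1\le\eta$, and $X\in\mathcal S_r$ for every $r>1$.
\end{enumerate}
\end{theorem}

\begin{remark}
In terms of $q$-variation, the volatility in (i) is as regular as a Brownian path. In (ii) the volatility is constant and known, and the jumps are $r$-summable for all $r>1$.
\end{remark}

\begin{remark}
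The bounds concern estimators that are valid on a whole class $\mathcal S_r$. Additional structure, such as constant volatility, allows smaller constants. We do not claim that the infimum $\Lambda_*$ is attained, and we do not optimise the jump term $U$.
\end{remark}

\section{Examples and Applications}

\paragraph{Example 1}
We first bound $\Lambda_*$. By truncation, polynomials may be used in \eqref{Lambda}. We use the classical moments (see \cite{GK,Pa})
\[
\E H_1L_1=1-2\log2,\qquad \E H_1^2L_1^2=3-4\log2,\qquad \E(H_1-L_1)^3=\tfrac{2\sqrt2}3\pi^{3/2},
\]
together with $\E W_1H_1=\frac12$ and $\E W_1H_1^2=\frac43\sqrt{2/\pi}$. For $f(h)=a_1h+a_2h^2$ they give
\[
\Lambda(f)=2-2a_1-\tfrac{64}{15}\sqrt{\tfrac2\pi}\,a_2+(2-2\log2)a_1^2+\tfrac8{45}(24-\pi^2)\sqrt{\tfrac2\pi}\,a_1a_2+\tfrac{8\log2}3a_2^2 .
\]
The best linear $f$ gives $2-1/(2-2\log2)\approx0.371$, already below the constant of the realised range. For linear $f$ the summand $c^2-M_f$ is one of the quadratic forms considered in \cite{Kl}. The choice $(a_1,a_2)=(1.1,0.325)$ shows that $\Lambda_*<0.348$.

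In the other direction, let $\rho_t$ be the density \eqref{rho} of $S_t(W)$ and $\dot\ell=\partial_t\log\rho_t|_{t=1}$. The Cram\'er--Rao bound is $1/\E\dot\ell^{\,2}\approx0.236$ \cite{Me}. The function $\psi_f=c^2-1-M_f$ has mean $t-1$ under $\rho_t$, so $\E\psi_f\dot\ell=1$ under $\rho_1$. Moreover $\E\psi_f^2=\Lambda(f)$. By the Cauchy--Schwarz inequality, $\Lambda_*$ is at least the Cram\'er--Rao bound. Equality would force $\dot\ell$ to be a quadratic polynomial in $c$, as each $\psi_f$ is. By scaling the same would hold for $t^2\partial_t\log\rho_t$. But by \eqref{rho} this function tends to $(2(h-l)-|c|)^2/2$ as $t\downarrow0$. Hence the inequality is strict.

\paragraph{Example 2}
Let $g(x)=(\sup x-\inf x)^q$. Theorem \ref{T1} applies for $q\ge p$, with $g(ae_\kappa)=|a|^q$ and
\[
g'(a,\kappa;w)=q|a|^{q-1}\sup_{s\le\kappa\le u}\operatorname{sign}(a)\big(w(u)-w(s)\big)\ge0.
\]
For $q>3$ the sum $\sum_ig(d_i^nY)$ is $o_\P(n^{-1/2})$. So \cite[Theorem 4.2(i)]{DP} holds on all of $\mathcal S_2$, as conjectured there. For $q=3$ the law of large numbers in \cite{DP} adds the bias $\frac{2\sqrt2}3\pi^{3/2}\int_0^1|\sigma_s|^3ds$. For $q=2$, the proof of \cite[Theorem 4.2(ii)]{DP} expands the error of the continuous part as $U_n(g-4\log2)+o_\P(1)$. Whenever $Y$ has this expansion, Theorem \ref{T1} extends that result to $\mathcal S_1$.

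\paragraph{Example 3}
For $q=2$ the conjecture fails beyond finite variation, even for L\'evy processes. Let $g$ be the squared range. For processes with $\sigma=1$ put
\[
E_n(X)=\sqrt n\Big(\sum_ig(d_i^nX)-4\log2-\sum_{s\le1}(\Delta X_s)^2\Big).
\]
The range of $W+ye_\kappa$ is at least $y+\max_{[\kappa,1]}W-\min_{[0,\kappa]}W$. So, with $\kappa$ uniform, we can fix $y$ so large that $c_y=\E g(W+ye_\kappa)-4\log2-y^2>0$. Let $Z^k$ be independent compound Poisson processes with rate $k\sqrt{n_k}$ and symmetric jumps $\pm y/\sqrt{n_k}$. Put $X^k=W+Z^1+\dots+Z^k$.

Fix $X^{k-1}$ and let $n=n_k\to\infty$. About $k\sqrt n$ intervals contain exactly one new jump, and $O_\P(1)$ contain several. With probability tending to one, none contains both an old and a new jump. The law of large numbers gives $E_n(X^k)-E_n(X^{k-1})\to kc_y$ in probability. By Example 2, $E_n(X^{k-1})$ converges in law to a centred normal variable plus a nonnegative one. Hence $\P(E_{n_k}(X^k)>kc_y/2)>1/2$ for large $n_k$.

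The statistic $E_{n_k}$ is continuous in the path and in the sum of squared jumps. If the later $n_m$ grow fast enough, the inequality therefore persists for $X=W+\sum_mZ^m$. This L\'evy process lies in $\mathcal S_r$ for all $r>1$, and $E_n(X)$ is not tight.

\paragraph{Example 4}
For local averages take $g(x)=|\int_0^1x(s)ds|^q$ with $q\ge p$. Theorem \ref{T1} applies with
\[
g(ae_\kappa)=|a(1-\kappa)|^q,\qquad g'(a,\kappa;w)=q\operatorname{sign}(a)|a(1-\kappa)|^{q-1}\int_0^1w(s)\,ds.
\]
The positions of the jumps within their intervals now matter at first order. This is why the centring in \eqref{clt} must in general depend on $n$.

\section{Proofs}

The letter $K$ denotes constants that may change from line to line. For Theorems \ref{T1} and \ref{T2}, localisation \cite[Section 4.4.1]{JP} lets us assume that $b$ and $\sigma$ are bounded and that $|\delta|\le\gamma$ for a bounded function $\gamma$ with $\int\gamma^{p-1}d\lambda<\infty$. In Theorem \ref{T2} we have $p=2$. When $p=2$, the process $Y$ has a bounded drift $b'$.

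We shall use the Az\'ema--Yor formula \cite{AY,Ob}. Let $Y$ be a continuous semimartingale, $h\ge Y_0$ and $\overline Y_t=h\vee\sup_{s\le t}Y_s$. For a bounded Borel function $f$ with primitive $F$,
\begin{equation}\label{AY}
d\big(F(\overline Y_t)-f(\overline Y_t)(\overline Y_t-Y_t)\big)=f(\overline Y_t)\,dY_t .
\end{equation}
For smooth $f$ this is It\^o's formula, since $\overline Y$ grows only when $\overline Y=Y$. The general case follows by a monotone class argument.

\paragraph{Proof of Theorem \ref{T1}}
Multiply $g$ by a Lipschitz cutoff in $\|x\|$ that equals one for $\|x\|\le\sup\gamma+1$. With probability tending to one this does not change \eqref{clt}, so we may assume that (i) holds globally. If $\|y\|\le\|x\|$, we bound $|g(x+y)-g(x)|$ and $|g(y)|$ separately. By symmetry, for all $x$ and $y$,
\begin{equation}\label{add}
|g(x+y)-g(x)-g(y)|\le K\big(\|x\|\,\|y\|^{p-1}+\|y\|\,\|x\|^{p-1}\big).
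\end{equation}
For a process $X'$ put
\[
D_i^n(X')=g(d_i^nX')-g(d_i^nY)-\sum_{s\in I_i^n}g(\Delta X'_se_{\kappa_n(s)}).
\]
Fix $\eta>0$ and let $X^\eta=X-\delta\one_{\{\gamma>\eta\}}\star\mathfrak p$.

\emph{Step 1: small jumps.} We claim that, with $K$ independent of $\eta$,
\begin{equation}\label{small}
\limsup_n\sqrt n\sum_i\E|D_i^n(X^\eta)|\le K\int_{\{\gamma\le\eta\}}\gamma^{p-1}d\lambda .
\end{equation}
Let $\alpha_n=0$ if $p=2$ and $\alpha_n=n^{-1/2}$ if $p=3$. In both cases $\int_{\{\gamma>\alpha_n\}}\gamma\,d\lambda=o(\sqrt n)$. Write $X^\eta=V+Z$ with $Z=\delta\one_{\{\alpha_n<\gamma\le\eta\}}\star\mathfrak p$.

If $p=2$, then $V=Y$. If $p=3$, then $V-Y$ consists of the compensated jumps with $\gamma\le n^{-1/2}$ and a drift of size $o(\sqrt n)$. For $q\ge2$ and any stopping time $\tau$, the Burkholder--Davis--Gundy and Kunita inequalities give
\begin{equation}\label{mom}
\E\Big[\sup_{s\le1/n}|V_{\tau+s}-V_\tau|^q\,\Big|\,\mathcal F_\tau\Big]\le K_qn^{-q/2},
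\end{equation}
and the same bound with $o(n^{-q/2})$ for $V-Y$. By (i), $\E|g(d_i^nV)-g(d_i^nY)|=o(n^{-3/2})$ uniformly in $i$. The jumps with $\gamma\le\alpha_n$ contribute at most $Kn^{-1}\int_{\{\gamma\le\alpha_n\}}\gamma^pd\lambda=o(n^{-3/2})$ in mean to the last term of $D_i^n$.

Now add the jumps of $Z$ in $I_i^n$ one at a time, in chronological order, and apply \eqref{add}. If there are infinitely many, do this for finite subsets and pass to the limit. We obtain
\[
\Big|g(d_i^nX^\eta)-g(d_i^nV)-\sum_{s\in I_i^n}g(\Delta Z_se_{\kappa_n(s)})\Big|\le K\sum_{s\in I_i^n}\big(|\Delta Z_s|\,m_s^{p-1}+|\Delta Z_s|^{p-1}m_s\big),
\]
where $m_s=\|d_i^nV\|+\sum_{u\in I_i^n,\,u<s}|\Delta Z_u|$. The sum in $m_s$ has second moment at most $K/n$. Bound $\|d_i^nV\|$ by the oscillations of $V$ before and after $s$. The part after $s$ is controlled by \eqref{mom} at time $s$, and the rest of $m_s$ is predictable. The compensation formula thus gives, for $\phi\ge0$ and $q=1,2$,
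\begin{equation}\label{comp}
\E\int_{I_i^n}\!\int\phi(z)\,m_s^q\,\mathfrak p(ds,dz)\le Kn^{-1-q/2}\int\phi\,d\lambda .
\end{equation}
So the terms $|\Delta Z_s|^{p-1}m_s$ contribute at most $Kn^{-3/2}\int_{\{\gamma\le\eta\}}\gamma^{p-1}d\lambda$. For $p=3$ the terms $|\Delta Z_s|m_s^2$ contribute $n^{-2}o(\sqrt n)$. This proves \eqref{small}.

\emph{Step 2: joint convergence.} Let $T_1<T_2<\cdots$ now denote the times of the atoms of $\mathfrak p$ with $\gamma>\eta$, and let $i_j=\lceil nT_j\rceil$. These times form a Poisson process independent of $W$. We claim that
\begin{equation}\label{joint}
\Big(\Big(n^{-1/2}\sum_{i\le nt}\psi(\beta_i^n)\Big)_{t\le1},\ \big(\kappa_n(T_j),\beta^n_{i_j}\big)_j\Big)\stab\Big(\sqrt{\E\psi(W)^2}\,W',\ (\kappa_j,\widetilde W^j)_j\Big).
\end{equation}
The left side is a function of $W$ and $(T_j)$. It therefore suffices to prove convergence in law jointly with these, for finitely many $j$.

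Condition on $(T_j)$. Deleting the intervals $I_{i_j}^n$ changes $W$ and the partial sums by $o_\P(1)$, and makes them independent of the Brownian motions $\beta_{i_j}^n$. Since $\psi$ is even, $\psi(\beta_i^n)$ and $\beta_i^n(1)$ are uncorrelated. By Donsker's theorem the partial sums converge to a Brownian motion independent of $W$. Finally, $(T_j,\kappa_n(T_j))_j$ converges in law to $(T_j,\kappa_j)_j$, because the $T_j$ have a joint density. This proves \eqref{joint}.

Replace $\sigma_t$ by $\sigma_{\lfloor Mt\rfloor/M}$ in $U_n(\psi)$. The summands are martingale differences, so the error vanishes in $L^2$ as $n\to\infty$ and then $M\to\infty$. Hence \eqref{Upsi} holds jointly with \eqref{joint}.

\emph{Step 3: large jumps.} Enlarge the filtration so that the $T_j$ are known at time zero. This preserves the properties of $W$ and of $\mathfrak p$ restricted to $\{\gamma\le\eta\}$, so the bounds of Step 1 apply on $I_{i_j}^n$. They show that $\sqrt n\|d_{i_j}^n(X^\eta-\int\sigma dW)\|\to0$ in probability. As $\sigma$ is c\`adl\`ag,
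\[
d_{i_j}^nX=\Delta X_{T_j}e_{\kappa_n(T_j)}+n^{-1/2}\big(w_j^n+o_\P(1)\big),
\]
where $w_j^n$ is defined like $w_j$ with $(\kappa_n(T_j),\beta_{i_j}^n)$ in place of $(\kappa_j,\widetilde W^j)$. On this interval $g(d_{i_j}^nY)$ and the terms of the small jumps are $O_\P(1/n)$. By (i), (ii), \eqref{joint} and the extended continuous mapping theorem,
\[
\sqrt n\sum_{j:\,T_j\le1}D_{i_j}^n(X)\stab\sum_{j:\,T_j\le1}g'(\Delta X_{T_j},\kappa_j;w_j),
\]
jointly with \eqref{Upsi}, where $g'(0,\kappa;w)=0$. On all other intervals $D_i^n(X)=D_i^n(X^\eta)$. Since $|g'(a,\kappa;w)|\le K|a|^{p-1}\|w\|$, the series in \eqref{clt} converges absolutely. Letting $\eta\to0$ and using \eqref{small} completes the proof. \qed

\paragraph{Proof of Theorem \ref{T2}}
The total variation of $Z=X-Y$ has all moments, and $k_n\ge\sqrt n$. Hence $\sqrt n\,v_i$ and $\sqrt n\|d_i^nY\|$ are bounded in every $L^q$, uniformly in $i$ and $n$. The jumps contribute $O(n^{-1/2})$ to $\sqrt n\,v_i$ in mean. By the law of large numbers, $\sqrt n\,v_{\lceil nt\rceil}\to|\sigma_{t-}|$ in probability for each $t>0$.

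\emph{Step 1: the correction term ignores the jumps.} For two candlesticks $S,S'$, \eqref{Mf} gives
\[
|M_{f_v}(S)-M_{f_v}(S')|\le K(v+|S'|)|S-S'|,\qquad |M_{f_v}(S)|\le Kv|S| .
\]
Let $\varepsilon_i$ be the absolute difference between the truncated correction term of $X$ and $M_{f_{v_i}}(S_i^n(Y))$. With probability tending to one, $\max_i\|d_i^nY\|\le n^{-1/4}/4$. On this event the truncation acts only if $\|d_i^nZ\|\ge\|d_i^nY\|$. In all cases, therefore,
\[
\varepsilon_i\le K\big(v_i+\|d_i^nY\|\big)\|d_i^nZ\| .
\]
By \eqref{comp} and the predictability of $v_i$, the intervals in which all nonzero jumps have $\gamma\le\eta$ contribute at most $K\int_{\{\gamma\le\eta\}}\gamma\,d\lambda$ in mean to $\sqrt n\sum_i\varepsilon_i$. On the finitely many other intervals the truncation acts for large $n$, so that $\varepsilon_i\le Kv_i\|d_i^nY\|=o_\P(n^{-1/2})$. Letting $\eta\to0$ shows that $\sqrt n\sum_i\varepsilon_i\to0$ in probability.

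\emph{Step 2: the continuous part.} Let $\vartheta(v;c,h,l)=2c-f_v(h)+f_v(-l)$. This function is continuous, also at $v=0$, and bounded by $K(|c|+v)$. Since $v_i$ is $\mathcal F_{(i-1)/n}$-measurable, It\^o's formula and \eqref{AY} give the exact identity
\begin{equation}\label{exact}
\sqrt n\Big(\sum_i\big\{(d_i^nY(1))^2-M_{f_{v_i}}(S_i^n(Y))\big\}-\int_0^1\sigma_t^2dt\Big)=\int_0^1\vartheta^n_t\,dY_t .
\end{equation}
Here $\vartheta_t^n=\vartheta(\sqrt n\,v_i;S_{\kappa_n(t)}(\sqrt n\,d_i^nY))$ for $t\in I_i^n$. Put $\bar\vartheta^n_t=\sigma_{(i-1)/n}\vartheta(1;S_{\kappa_n(t)}(\beta_i^n))$.

For every real $a$ we have $\vartheta(|a|;S_u(ax))=a\,\vartheta(1;S_u(x))$. Hence $\vartheta_t^n-\bar\vartheta_t^n\to0$ in probability for each $t$. By the moment bounds the convergence also holds in $L^2(dt\otimes\P)$.

By symmetry, the integrals of $\bar\vartheta^n$ over the $I_i^n$ are martingale differences. So $\int_0^t\bar\vartheta_s^nds\to0$ in probability for each $t$. Approximating $b'$ by step functions in $L^2(dt\otimes\P)$ gives $\int_0^1\bar\vartheta^n_tb'_t\,dt\to0$. Consequently \eqref{exact} equals $U_n(\psi)+o_\P(1)$, where
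\[
\psi(W)=\int_0^1\vartheta(1;S_t(W))\,dW_t=W_1^2-1-M_f(S_1(W)).
\]
This functional is even and centred, with variance $\Lambda(f)$. It remains to apply Theorem \ref{T1} with $g(x)=x(1)^2$, for which $g'(a,\kappa;w)=2aw(1)$. \qed

\paragraph{Proof of Theorem \ref{T4}}
We first construct martingale perturbations of one Brownian candlestick and identify the space spanned by their scores. We then superpose such perturbations at widely separated frequencies.

The process $S_t=(W_t,H_t,L_t)$ is Markov, with semigroup
\[
P_t\phi(c,h,l)=\E\,\phi\big(c+W_t,\ h\vee(c+H_t),\ l\wedge(c+L_t)\big).
\]
Let $\varphi_t$ be the $N(0,t)$ density. By the method of images (see \cite{Fe}), $S_t$ has the density
\begin{equation}\label{rho}
\rho_t(c,h,l)=\sum_{j\in\mathbb Z}\Big\{4j^2\varphi_t''\big(c-2j(h-l)\big)-4j(j+1)\varphi_t''\big(c-2h-2j(h-l)\big)\Big\}
\end{equation}
on $\mathcal E=\{l<c<h,\ l<0<h\}$. Let $\mu$ be the law of $S_1$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(\mu)$. A function $\nu$ on $\mathcal E$ is identified with the signed measure that has Lebesgue density $\nu$.

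\begin{lemma}\label{L1}
\begin{enumerate}
\item[(a)] $\rho_t>0$ on $\mathcal E$ for all $t>0$.
\item[(b)] Let $\nu$ be bounded with compact support in $\mathcal E$, and let $t\in[0,1)$. Then $\nu P_t$ has a $\mu$-density $\Gamma_t\nu$ bounded by $K\sup|\nu|$. The constant depends only on the support and on $t$, and is locally bounded in $t$. If $\nu$ is smooth, then $t\mapsto\Gamma_t\nu$ is smooth from $[0,1)$ to $L^\infty(\mu)$, with derivative $\frac12\Gamma_t\partial_c^2\nu$.
\item[(c)] Let $\beta$ be bounded with compact support in $(0,1)\times\{l<0<h\}$. Then
\[
\int\beta(t,h,l)\,P_{1-t}\big((h,h,l),\cdot\big)\,dt\,dh\,dl
\]
has a bounded $\mu$-density. The same holds with $(l,h,l)$ in place of $(h,h,l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For fixed $(h,l)$, the function $\rho$ is a nonnegative solution of the heat equation in $(t,c)$. For small $t$ it is positive, because the dominant terms in \eqref{rho} are those with argument $\pm(2(h-l)-|c|)$. The strong maximum principle gives the claim.

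(b) By (a) and continuity, $|\nu|\le K\sup|\nu|\,\rho_{1-t}$. Since $\rho_{1-t}P_t=\mu$, the bound follows. For bounded continuous $\phi$, the function $P_t\phi(c,h,l)$ solves the heat equation in $(t,c)$ for $l<c<h$. This is the strong Markov property at the exit time from $(l,h)$. Integration by parts gives $\nu P_t-\nu=\frac12\int_0^t(\partial_c^2\nu)P_u\,du$. Now apply the bound to the derivatives of $\nu$ and iterate.

(c) Choose $t_0,h_0>0$ smaller than all values of $t$ and $h$ on the support of $\beta$. Let $\tau_h$ be the hitting time of $h$. By the Markov property at $t_0$, the law of $(\tau_h,L_{\tau_h})$ dominates the measure with density
\[
(t,l)\mapsto\int_0^{h_0}\!\int_l^{h'}\rho_{t_0}(c,h',l)\,\varrho_{l,h}(c,t-t_0)\,dc\,dh' .
\]
Here $\varrho_{l,h}(c,\cdot)$ is the density of the time at which Brownian motion started at $c$ leaves $(l,h)$ through $h$. It is positive and continuous. So the displayed function is bounded away from zero on the support of $\beta$. The strong Markov property at $\tau_h$ now gives $\int|\beta(t,h,l)|P_{1-t}((h,h,l),\cdot)\,dt\,dl\le K\mu$, uniformly in $h$. Integrate over $h$. The second statement follows by reflection.
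\end{proof}

We use two kinds of \emph{moves} on a Brownian path over $[0,1]$. In both, $0\le\nu\in C_c^\infty(\mathcal E)$. A move attempted at time $t$ is \emph{accepted} if an independent uniform variable is at most $\nu(S_t)/\rho_t(S_t)$.

A \emph{volatility move} is attempted at a fixed rational time $t\in(0,1)$, and we require $\nu\le\rho_t$. If it is accepted, the later increments are multiplied by $\sqrt{1+a}$, for a small amplitude $a\ge0$. By Lemma \ref{L1}(b) the final candlestick has $\mu$-density
\begin{equation}\label{vmove}
1+\Gamma_{(1+a)(1-t)}\nu-\Gamma_{1-t}\nu=1+a\chi+O(a^2),\qquad \chi=\tfrac{1-t}2\,\Gamma_{1-t}\partial_c^2\nu,
\end{equation}
where the error is uniform.

A \emph{jump move} is attempted at a uniform time in a compact interval $J\subset(0,1)$, and we require $\nu\le\rho_t$ for $t\in J$. If it is accepted, a jump $\pm y$ with a fair sign is added. Here $y>0$ is fixed, and the support of $\nu$ must avoid the sets $\{c+y=h\}$ and $\{c-y=l\}$. Let $\nu^\pm$ be the image of $\nu$ under $(c,h,l)\mapsto(c\pm y,h\vee(c\pm y),l\wedge(c\pm y))$. The final candlestick has law $(1+\chi)\mu$, where
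\begin{equation}\label{jmove}
\chi\,\mu=\frac1{|J|}\int_J\big(\tfrac12\nu^++\tfrac12\nu^--\nu\big)P_{1-t}\,dt .
\end{equation}
The parts of $\nu^\pm$ inside $\mathcal E$ are covered by Lemma \ref{L1}(b). The parts on $\{c=h\}$ and $\{c=l\}$ are covered by Lemma \ref{L1}(c).

Both moves produce square-integrable martingales, and in both the \emph{score} $\chi$ is bounded and centred. Let $\mathcal T_V$ and $\mathcal T_J$ be the closed linear spans in $L^2(\mu)$ of the scores of the volatility and jump moves, respectively. The next lemma is the core of the argument. Its first part is a two-sided relative of Ob\l\'oj's characterisation \cite{Ob} of the local martingales that are functions of $(W,H)$. Related constraints on the laws of martingale extremes appear in \cite{DR,Ro}.

\begin{lemma}\label{L2}
The orthogonal projection of $c^2$ on $\mathcal T_V$ has squared norm at least $\Lambda_*$. Its projection on $\mathcal T_J$ has squared norm at least $2$.
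\end{lemma}

\begin{proof}
We must show that $\|c^2-G\|_2^2\ge\Lambda_*$ for $G\perp\mathcal T_V$, and that $\|c^2-G\|_2^2\ge2$ for $G\perp\mathcal T_J$. First let $G\perp\mathcal T_V$.

\emph{$G$ is a stochastic integral.} Every $\nu\in C_c^\infty(\mathcal E)$ is a linear combination of functions allowed in \eqref{vmove}. So $\langle G,\Gamma_t\partial_c^2\nu\rangle=0$ for rational $t\in(0,1)$, and by continuity for all $t\in[0,1)$. Taking $t=0$ shows that $\partial_c^2G=0$ in the sense of distributions. We may therefore choose the version
\[
G(c,h,l)=A(h,l)+B(h,l)\,c
\]
with $A$ and $B$ Borel and locally integrable. By Lemma \ref{L1}(b), $\langle G,\Gamma_t\nu\rangle$ does not depend on $t$. Hence $P_tG=G$ almost everywhere, and $\E[G(S_1)|\mathcal F_t]=G(S_t)$ almost surely for each $t\in(0,1]$.

Write $G(S_1)=\mu(G)+\int_0^1\alpha_t\,dW_t$. Fix a rational $s$. Until $W$ next hits $H_s$ or $L_s$, the continuous local martingale $\int_s^t(\alpha_u-B(H_s,L_s))\,dW_u$ vanishes at all rational $t$. So its bracket vanishes on that interval. These intervals cover almost all times, and thus
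\begin{equation}\label{rep}
G(S_t)=\mu(G)+\int_0^tB(H_u,L_u)\,dW_u,\qquad \E\int_0^1B(H_u,L_u)^2du<\infty .
\end{equation}

\emph{$B$ is additive.} Put $A^+=A+hB$ and $A^-=A+lB$, and let $s=1/2$. Conditionally on $\mathcal F_s$, apply \eqref{AY} to truncations of $B(\cdot,L_s)$ and pass to the limit. On $\{L_1=L_s\}$, comparison with \eqref{rep} gives
\[
A^+(H_1,L_s)-A^+(H_s,L_s)=\int_{H_s}^{H_1}B(u,L_s)\,du .
\]
On $\{L_1=L_s,\ H_1>H_s\}$ the triple $(L_s,H_s,H_1)$ has a positive density on $\{l<0<h<h'\}$, by Lemma \ref{L1}(a). Hence $\partial_hA^+=B$ in the sense of distributions. By reflection, $\partial_lA^-=B$. Applying $\partial_h\partial_l$ to the identity $(h-l)B=A^+-A^-$ gives
\[
(h-l)\,\partial_h\partial_lB+\partial_lB-\partial_hB=\partial_lB-\partial_hB .
\]
So $\partial_h\partial_lB=0$. Therefore $B(h,l)=f_1(h)-f_2(-l)$ almost everywhere, with $f_1,f_2$ locally integrable on $(0,\infty)$.

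\emph{The first bound.} Let $f_j^m=(-m)\vee f_j\wedge m$. Define $G_m$ as $\mu(G)$ plus the expression \eqref{Mf}, with $f_1^m$ in the terms involving $h$ and $f_2^m$ in those involving $l$. We have $|f_1^m(h)-f_2^m(-l)|\le|B(h,l)|$. By \eqref{AY}, \eqref{rep} and dominated convergence, $G_m\to G$ in $L^2(\mu)$. The It\^o isometry gives
\[
\|c^2-G_m\|_2^2\ge\E\int_0^1\big(2W_t-f_1^m(H_t)+f_2^m(-L_t)\big)^2dt .
\]
Replacing $W$ by $-W$ interchanges $f_1^m$ and $f_2^m$. By convexity the right side is at least $\Lambda((f_1^m+f_2^m)/2)$. This is at least $\Lambda_*$, since bounded Lipschitz functions are dense in $L^2$ of any finite measure. Hence $\|c^2-G\|_2^2\ge\Lambda_*$.

\emph{The second bound.} Now let $G\perp\mathcal T_J$. For fixed $\nu$ and small $y$, the jumps stay inside $\mathcal E$. Then $y^{-2}(\nu^++\nu^--2\nu)\to\partial_c^2\nu$ uniformly as $y\to0$, with supports in a fixed compact set. By \eqref{jmove} and Lemma \ref{L1}(b), $\int_J\langle G,\Gamma_{1-t}\partial_c^2\nu\rangle\,dt=0$ for every $J$. So $G\perp\mathcal T_V$, and all of the above applies.

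Next take $\nu$ supported in $\{c+y>h,\ c-y>l\}$, so that the upward jump crosses the maximum. By \eqref{AY}, $P_tG_m=G_m$ at every starting point. Substituting \eqref{Mf} in \eqref{jmove} yields
\[
\langle G_m,\chi\rangle=\frac12\int_{\mathcal E}\nu(c,h,l)\int_h^{c+y}\big(f_1^m(u)-f_1^m(h)\big)\,du\ dc\,dh\,dl .
\]
Let $m\to\infty$. The left side tends to $\langle G,\chi\rangle=0$. As $\nu$ and $y$ are arbitrary, $\int_h^{h'}f_1=(h'-h)f_1(h)$ for almost all $0<h<h'$. Thus $f_1$ is constant almost everywhere. By reflection so is $f_2$. By \eqref{rep}, $G$ is an affine function of $c$, and so $\|c^2-G\|_2^2\ge\operatorname{Var}(W_1^2)=2$.
\end{proof}

We now construct $X$, using volatility moves in case (i) and jump moves in case (ii). The idea of combining hard alternatives for different sample sizes into one distribution is familiar from individual lower bounds such as \cite{AL}. Let $\pi_0$ denote the right side of \eqref{lower}.

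\emph{Step 1: one layer.} By Lemma \ref{L2} there are $\zeta>0$, moves with scores $\chi_1,\dots,\chi_M$, and a combination $\chi=\sum_ma_m\chi_m$ such that
\[
\langle\chi,c^2\rangle=1,\qquad \P\big(|N|>(z+2\zeta)\|\chi\|_2\big)>\pi_0+4\zeta .
\]
Consider the Gaussian shift experiment $N(\theta,\|\chi\|_2^{-2})$ with the loss $\one_{\{|\hat\theta-\theta|>z+2\zeta\}}$. Its minimax risk is the probability just displayed, and it is the supremum of the minimax risks over finite parameter sets. Fix a finite set $\Theta$ on which the minimax risk is at least $\pi_0+4\zeta$. Choose $\bar a$ so that $u_m(\theta)=\bar a+\theta a_m\ge0$ for all $m$ and all $\theta\in\Theta$. Put $\chi_0=\bar a\sum_m\chi_m$.

The \emph{layer} $(n,\theta)$ acts on each rescaled path $\beta_i^n$ separately, using independent auxiliary variables.
\begin{itemize}
\item In case (i) it picks $m$ uniformly and attempts move $m$ with amplitude $Mu_m(\theta)/\sqrt n$.
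\item In case (ii) it attempts move $m$ with probability $u_m(\theta)/\sqrt n$, and with the remaining probability it does nothing.
\end{itemize}
Undoing the scaling gives a martingale $\xi=\int\sigma^{n,\theta}dW$ or $\xi=W+Z^{n,\theta}$. Doob's inequality shows that $\|\xi-W\|\to0$ in probability. By \eqref{vmove} and \eqref{jmove}, the variables $\sqrt n\,S_i^n(\xi)$ are independent with $\mu$-density
\begin{equation}\label{dens}
1+n^{-1/2}(\chi_0+\theta\chi)+O(1/n).
\end{equation}
The mean quadratic variation of a rescaled interval equals the mean of $c^2$ under \eqref{dens}. Its variance is $O(n^{-1/2})$. With $\theta_0=\langle\chi_0,c^2\rangle$ we obtain, at each fixed point $t$ of the grid,
\begin{equation}\label{qv}
[\xi]_t=t\big(1+n^{-1/2}(\theta_0+\theta)\big)+o_\P(n^{-1/2}).
\end{equation}

\emph{Step 2: superposition.} Take layers $(n_k,\theta_k)$ with $\theta_k\in\Theta$ and independent auxiliary variables. All acceptance decisions are based on the same Brownian motion $W$. Put
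\[
X=\int\prod_k\sigma^{n_k,\theta_k}\,dW\quad\text{in case (i)},\qquad X=W+\sum_kZ^{n_k,\theta_k}\quad\text{in case (ii)}.
\]
Let $X^k$ be the process built from the first $k$ layers, with $X^0=W$. If the $n_k$ are large and grow fast enough, $X$ has the properties listed in the theorem.

Indeed, in case (i) $\log\sigma^{n,\theta}$ is a step function with at most $2n$ jumps and values in $[0,Kn^{-1/2}]$. Its $q$-variation norm is at most $Kn^{1/q-1/2}$. In case (ii) the attempts of a layer have intensity at most $K\sqrt n$, so they can be generated by thinning a Poisson process of that rate. The jumps are symmetric and bounded by $Kn^{-1/2}$. This gives \eqref{ito} with $b=0$ and $|\delta|\le\gamma$, where $\int\gamma^rd\lambda\le K\sum_kn_k^{(1-r)/2}$. In both cases $\|X^k-X\|\to0$ and $[X^k]_1\to[X]_1$ in probability.

\emph{Step 3: adding a layer.} Fix the first $k-1$ layers, and let $\mathcal M$ be their auxiliary variables. Let $X^{n,\theta}$ be the result of adding the layer $(n,\theta)$. We let $n\to\infty$ through the multiples of a fixed integer. It is chosen so that the new grid contains the old grids and, in case (i), all possible old attempt times.

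The old layers involve a bounded number of acceptance decisions. Given these and $\mathcal M$, the process $X^{n,\theta}$ arises from $\xi$ exactly as $X^{k-1}$ arises from $W$. Either the increments are multiplied by a step function, or finitely many jumps are added. Each decision compares an independent uniform variable with a continuous functional of $W$. With probability tending to one, no decision changes if we compute it from $\xi$ instead. So there is a map $\Psi$, not depending on $n$ or $\theta$, with
\[
X^{k-1}=\Psi(W,\mathcal M),\qquad \P\big(X^{n,\theta}=\Psi(\xi,\mathcal M)\big)\to1 .
\]

In case (ii) call $I_i^n$ \emph{special} if it contains an old attempt time. In case (i) no interval is special. The number of special intervals is bounded. With probability tending to one the new layer makes no attempt in them, so for the following computation we may switch it off there.

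Consider the experiment that reveals $\mathcal M$, the candlesticks $\mathbf S_n(\xi)$, and the paths $d_i^n\xi$ on the special intervals. This observation determines the decisions computed from $\xi$, and also $\mathbf S_n(\Psi(\xi,\mathcal M))$. With probability tending to one it therefore determines both $\mathbf S_n(X^{n,\theta})$ and $V=[X^{k-1}]_1$. Its likelihood ratio, relative to the same observation of $W$, is the product of \eqref{dens} over the intervals that are not special. We draw two conclusions.

First, the likelihood ratio has bounded second moment. By the Cauchy--Schwarz inequality, for $j<k$ and every Borel set $\mathcal B$,
\begin{equation}\label{contig}
\limsup_n\P\big(\mathbf S_{n_j}(X^{n,\theta})\in\mathcal B\big)\le K\,\P\big(\mathbf S_{n_j}(X^{k-1})\in\mathcal B\big)^{1/2}.
\end{equation}

Second, the logarithm of the likelihood ratio is
\[
\frac1{\sqrt n}\sum_i(\chi_0+\theta\chi)\big(\sqrt n\,S_i^n\big)-\frac12\|\chi_0+\theta\chi\|_2^2+o_\P(1).
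\]
So the experiments indexed by $\Theta$ converge to the Gaussian shift experiment of Step 1. We now use the H\'ajek--Le Cam asymptotic minimax theorem \cite{LC}. It states that, for convergent experiments and a bounded lower semicontinuous loss, the lower limit of the minimax risks is at least the minimax risk of the limit experiment.

By \eqref{qv}, applied in case (i) between the possible break points of the old volatility,
\[
[X^{n,\theta}]_1=V+n^{-1/2}V'(\theta_0+\theta)+o_\P(n^{-1/2}).
\]
Here $V'=V\ge1$ in case (i) and $V'=1$ in case (ii). Up to an event of vanishing probability, $\hat\theta=\sqrt n(\Q_n-V)/V'-\theta_0$ is an estimator in our experiment. Also $\sqrt n\,|\Q_n-[X^{n,\theta}]_1|\ge|\hat\theta-\theta|-o_\P(1)$. Hence for every sufficiently large admissible $n_k$ there is $\theta_k\in\Theta$ with
\begin{equation}\label{stage}
\P\Big(\sqrt{n_k}\,\big|\Q_{n_k}(\mathbf S_{n_k}(X^k))-[X^k]_1\big|>z+\zeta\Big)\ge\pi_0+3\zeta .
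\end{equation}

\emph{Step 4: passing to the limit.} The estimators are only measurable, so we must ensure that later layers do not spoil \eqref{stage}. After choosing layer $k$, use Lusin's theorem to find a compact set $\mathcal K_k$ on which $\Q_{n_k}$ is continuous and such that $\P(\mathbf S_{n_k}(X^k)\notin\mathcal K_k)\le\zeta$. Choose $\epsilon_k>0$ so that $\sqrt{n_k}(\Q_{n_k}-[\,\cdot\,]_1)$ changes by at most $\zeta$ when the path and its quadratic variation move by at most $\epsilon_k$ and the data stay in $\mathcal K_k$.

When layer $m$ is added, we take $n_m$ so large that, for all $k<m$,
\begin{align*}
\P\big(\|X^m-X^{m-1}\|+\big|[X^m]_1-[X^{m-1}]_1\big|>2^{-m}\epsilon_k\big)&\le2^{-m}\zeta,\\
\P\big(\mathbf S_{n_k}(X^{m-1})\in\mathcal K_k,\ \mathbf S_{n_k}(X^m)\notin\mathcal K_k\big)&\le2^{-m}\zeta .
\end{align*}
The first requirement can be met because both differences tend to zero in probability as $n_m\to\infty$, for every $\theta_m\in\Theta$. For the second, take an open set $\mathcal O\supset\mathcal K_k$ such that $\mathbf S_{n_k}(X^{m-1})$ lies in $\mathcal O\setminus\mathcal K_k$ with very small probability. By \eqref{contig} the same is true of $\mathbf S_{n_k}(X^m)$ for large $n_m$. The probability that the data move from $\mathcal K_k$ to the complement of $\mathcal O$ tends to zero.

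Now fix $k$. Outside an event of probability at most $3\zeta$, the data $\mathbf S_{n_k}(X^m)$ lie in $\mathcal K_k$ for all $m\ge k$, and the total change in the path and in the quadratic variation is at most $\epsilon_k$. As $\mathcal K_k$ is closed, $\mathbf S_{n_k}(X)$ lies in it too. By \eqref{stage},
\[
\P\Big(\sqrt{n_k}\,\big|\Q_{n_k}(\mathbf S_{n_k}(X))-[X]_1\big|>z\Big)\ge\pi_0\qquad\text{for every }k.
\]
This proves \eqref{lower}. \qed

\paragraph{Proof of Theorem \ref{T3}}
By Theorem \ref{T2}, $\Q_n(f)$ has constant $\Lambda(f)$ on $\mathcal S_1$. By \cite[Theorem 5.4.2]{JP}, the realised variance has constant $2$ on $\mathcal S_2$. This gives the upper bounds.

Conversely, suppose that $(\Q_n)$ has constant $\Lambda$ on the continuous processes in $\mathcal S_0$, or on $\mathcal S_r$ for some $r>1$. Let $X$ be the process of Theorem \ref{T4}(i) or (ii), respectively, for $z=1$ and $\eta<1$. For this process the variable \eqref{limit} differs from $\sqrt\Lambda\,W_1'$ by at most $K\sqrt\eta$ in $L^2$. The portmanteau theorem and Chebyshev's inequality give
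\[
\P\big(\sqrt{\Lambda_0}\,|N|>1\big)-\eta\le\P\big(\sqrt\Lambda\,|N|\ge1-\eta^{1/4}\big)+K\sqrt\eta .
\]
Letting $\eta\to0$ yields $\Lambda\ge\Lambda_0$. \qed

\end{document}
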